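\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of Equilibria of the three-dimensional Peskin problem with nonlinear elasticity and viscosity contrast}
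\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed hyperelastic membrane separates two Stokes fluids of arbitrary viscosities in $\R^3$. Using the gradient flow structure of this problem, we prove nonlinear stability and instability of its elliptic equilibria under perturbations that are small only in the Lipschitz norm. For analytic elasticity laws, the stable ones are exactly the local minimizers of the energy at fixed volume. Inflated isotropic spheres are exponentially attractive if their tension increases with the radius, and unstable if it decreases. For sublinear power laws in Peskin's model, no equilibrium is stable.
\end{abstract}

\noindent{\bfseries\sffamily MSC:} 35R37, 35B35, 35K55, 76D07, 74F10, 74K15

\section{Introduction}\label{int}

The subject of this paper is the long-time behaviour of a closed elastic membrane that is carried along by a viscous fluid in three dimensions. This moving boundary problem is known as the Peskin problem, and in mechanics as the capsule model \cite{BB}.

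Let $M$ be a smooth closed connected oriented Riemannian surface, whose points label the material particles of the membrane. Integrals over $M$ are taken with respect to its area element. The position of the membrane at time $t$ is an embedding $X(t,\cdot):M\to\R^3$. Its image $\Gamma(t)$ separates a bounded region $\Omega_+(t)$ from the exterior $\Omega_-(t)$. These regions contain incompressible fluids with constant viscosities $\nu_\pm>0$. The membrane stores the energy $W(x,\nabla X)$ per unit reference area, where $W(x,F)$ is a smooth function of $x\in M$ and of the injective linear map $F:T_xM\to\R^3$. With $P:=D_FW$, the velocity $u$, the pressure $q$ and the position $X$ satisfy
\begin{equation}\label{pes}
\left.\begin{array}{rcll}
-\nu_\pm\Delta u+\nabla q&=&0&\text{in }\Omega_\pm(t),\\
\dv u&=&0&\text{in }\Omega_\pm(t),\\
\lb u\rb&=&0&\text{on }\Gamma(t),\\
(\lb S\rb\circ X)\,N(X)&=&\dv P(x,\nabla X)&\text{on }M,\\
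(u,q)&\to&0&\text{at infinity},\\[1ex]
\partial_tX&=&u\circ X&\text{on }M,\\
X(0)&=&X_0.&
\end{array}\right\}
\end{equation}
Here $S=2\nu_\pm\nabla^su-qI$ is the fluid stress, $\nabla^su$ is the symmetric gradient, and $\lb\cdot\rb$ is the inner minus the outer trace. In an oriented orthonormal frame of $M$ we put $N(X)=\partial_1X\times\partial_2X$, and we choose the orientation so that this normal points into $\Omega_-$.

The law usually considered in the mathematical literature is
\begin{equation}\label{law}
M=\mathbb S^2,\qquad P(F)=\cT(|F|)\frac{F}{|F|},\qquad \cT>0,\quad \cT'\ge0,
\end{equation}
where $|F|$ is the Frobenius norm. The case $\cT(\lambda)=\lambda$ is called Hookean.

In two dimensions, the stability of circles was proved by Lin and Tong \cite{LT} and by Mori, Rodenberg and Spirn \cite{MRS}. It was extended to unequal viscosities in \cite{GMS}, and to every positive increasing tension law in \cite{GH}. In three dimensions, Garc\'ia-Ju\'arez, Kuo, Mori and Strain \cite{GKMS} proved local well-posedness for \eqref{law} with $\nu_+=\nu_-$; see also \cite{CHN}. The closest result to ours is due to Garc\'ia-Ju\'arez, Haziot, Kuo, Mori and Zhou \cite{GHKMZ}. For a Hookean membrane in a single fluid, they prove that perturbations of the sphere of critical regularity exist globally and converge exponentially to a conformally parametrized sphere. A linear stability analysis of a related compressible membrane model is given in \cite{KZ}. To our knowledge, nonlinear stability in three dimensions has remained open for non-Hookean laws and for unequal viscosities.

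We treat general $M$, $W$ and $\nu_\pm$, and initial perturbations that are small in the scaling critical Lipschitz norm. Theorem \ref{main} reduces the stability of any elliptic equilibrium to a static property of the energy. Corollary \ref{cor} evaluates this criterion. The outcome differs from the planar one: for \eqref{law}, the sphere of radius $R$ is exponentially attractive if $\lambda\cT'(\lambda)>\cT(\lambda)$ at $\lambda=\sqrt2R$, and it is unstable under the opposite inequality. Thus the Hookean law lies exactly on the threshold. If $\lambda\cT'<\cT$ everywhere, then all equilibria are unstable, whatever their shape.

The guiding idea is taken from the work of Lippoth and Prokert \cite{LP} on a Stokes-osmosis problem. One writes the system as a gradient flow and eliminates the fluid through its solution operator. The energy and the dissipation then provide bilinear forms that locate the spectrum of the linearization, and the conserved quantities show that its zero eigenvalue is semisimple. This yields normal stability in the sense of \cite{PSZ}. In \cite{LP} the Stokes operator is a lower order perturbation. Here it belongs to the principal part, and it has to be controlled on surfaces that are only Lipschitz close to equilibrium. We do this by showing that it depends analytically on $X$ in the $C^1$ norm, as an operator between H\"older spaces. Time-weighted H\"older norms, which we also use, were applied to the Peskin problem in \cite{CN,CHN}.

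Section \ref{mod} describes the variational structure, and Section \ref{equi} discusses equilibria and their second variation. In Section \ref{lin} we linearize the problem and state the main results, which are proved in Section \ref{spec}. Section \ref{concl} lists what remains open. The appendix (Section \ref{app}) contains the analysis of the two-phase Stokes operator and three abstract lemmas.

\section{Modelling}\label{mod}

Problem \eqref{pes} is assembled from the following ingredients.
\begin{itemize}
\item[i)] The \emph{states} are the smooth embeddings $X:M\to\R^3$.
\item[ii)] The \emph{energy} and the enclosed \emph{volume} are
\[
E(X)=\int_MW(x,\nabla X),\qquad \Vol(X)=\frac13\int_MX\cdot N(X).
\]
Their $L^2$ gradients are $E'(X)=-\dv P(x,\nabla X)$ and $\Vol'(X)=N(X)$.
\item[iii)] The \emph{admissible velocities} form the space
\[
Z_X=\Big\{w\in H^{1/2}(M,\R^3):\ \int_Mw\cdot N(X)=0\Big\}.
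\]
\item[iv)] The \emph{dissipation} is the quadratic form on $Z_X$ given by
\[
d_X(w,w)=\min\Big\{\int_{\R^3}2\nu|\nabla^su|^2:\ u\in\dot H^1(\R^3),\ \dv u=0,\ u\circ X=w\Big\},
\]
where $\nu=\nu_\pm$ in $\Omega_\pm$.
\end{itemize}
Korn's inequality, the trace theorem and Bogovskii's construction of solenoidal extensions give
\begin{equation}\label{dequiv}
c\|w\|_{H^{1/2}}^2\le d_X(w,w)\le C\|w\|_{H^{1/2}}^2\qquad(w\in Z_X).
\end{equation}
The constants are uniform for $X$ in a small $C^2$ neighbourhood of a given embedding.

Replace $\dv P$ in \eqref{pes} by a smooth force density $f$. By the Lax--Milgram lemma and elliptic regularity (cf.\ the appendix of \cite{LP}), the first five equations have a unique solution, which is smooth up to $\Gamma$ from both sides. We call $\cM(X)f:=u\circ X$ the \emph{mobility}. The weak formulation shows that
\begin{equation}\label{mob}
\cM(X)f\in Z_X,\qquad d_X(\cM(X)f,\varphi)=\int_Mf\cdot\varphi\quad(\varphi\in Z_X),\qquad \cM(X)N(X)=0.
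\end{equation}
Hence \eqref{pes} is the gradient flow
\begin{equation}\label{gf}
\partial_tX=-\cM(X)E'(X).
\end{equation}

\section{Equilibria}\label{equi}

By \eqref{mob}, smooth solutions satisfy
\begin{equation}\label{lyap}
\frac{d}{dt}E(X)=-d_X(\partial_tX,\partial_tX),\qquad\frac{d}{dt}\Vol(X)=0.
\end{equation}
Also by \eqref{mob}, a smooth embedding $X_*$ is an equilibrium if and only if $E'(X_*)=pN(X_*)$ for a constant $p$, the inner pressure. We write $N_*$, $Z$, $d$ for $N(X_*)$, $Z_{X_*}$, $d_{X_*}$ and put
\[
H:=(E-p\Vol)''(X_*),\qquad B(v,w):=\int_MHv\cdot w.
\]
Thus $H$ is a symmetric differential operator of second order, and the second variation $B$ extends to $H^1\times H^1$.

\begin{definition}\label{defeq}
The equilibrium $X_*$ is \emph{elliptic} if
\[
D_F^2W(x,\nabla X_*(x))[a\otimes\xi,a\otimes\xi]>0\qquad\text{for all }x\in M,\ a\ne0,\ \xi\ne0.
\]
An elliptic equilibrium is \emph{normally stable} if $B\ge0$ on $Z\cap H^1$ and $X_*$ lies on a smooth submanifold $\cE$ of $C^{3/2}(M,\R^3)$ which consists of equilibria and has dimension $\dim\cN_0+1$. Here $\cN_0$ is the null space of $B$ on $Z\cap H^1$.
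\end{definition}

Ellipticity says that the principal symbol of $H$ is positive definite. Elements of $\cN_0$ satisfy $Hw\in\R N_*$. They are therefore smooth, and $\dim\cN_0<\infty$. For \eqref{law} every equilibrium is elliptic, because
\[
D^2W(F)[G,G]=\frac{\cT}{|F|}\Big(|G|^2-\frac{(F:G)^2}{|F|^2}\Big)+\cT'\,\frac{(F:G)^2}{|F|^2}
\]
and a matrix $G$ of rank one is never parallel to $F$.

The manifold $\cE$ exists automatically if rigid motions are the only degeneracy.

\begin{lemma}\label{rigid}
Assume that $W(x,QF)=W(x,F)$ for all $Q\in SO(3)$. Let $X_*$ be an elliptic equilibrium with $B\ge0$ on $Z\cap H^1$ and $\cN_0=\{a+\omega\times X_*:\ a,\omega\in\R^3\}$. Then $X_*$ is normally stable.
\end{lemma}

\begin{proof}
For $w\in C^{5/2}$ orthogonal to $\cN_0$ in $L^2$, $s\in\R$ and $r\in\cN_0$, consider
\[
(w,s,r)\mapsto\big(E'(X)-sN(X)-r,\ \Vol(X)\big)\in C^{1/2}\times\R,\qquad X=X_*+w.
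\]
Its derivative at $(0,p,0)$ is Fredholm of index zero. An element of the kernel satisfies $Hw=sN_*+r$ and $w\in Z$. Testing with $r$ gives $r=0$, since $Hr=0$ and $r\in Z$. Then $w\in\cN_0$, so $w=0$ and $s=0$.

The inverse function theorem now gives a smooth curve of solutions of $E'(X)-sN(X)=r$, parametrized by the volume. By invariance, the left side is orthogonal to all fields $a+\omega\times X$. For $X$ near $X_*$ this forces $r=0$, and $X$ is smooth by elliptic regularity. The rigid images of the curve form the required manifold of dimension seven.
\end{proof}

For the rest of this section let $M=\mathbb S^2$, and let the law be \emph{isotropic}. This means $W=\hat W(\lambda_1,\lambda_2)$, where $\lambda_1,\lambda_2$ are the singular values of $F$ and $\hat W$ is smooth and symmetric. For a given radius $R$, define the tension, the area modulus and the shear modulus by
\[
\tau(r)=\frac{\partial_1\hat W(r,r)}{r},\qquad\kappa=\frac R2\,\tau'(R),\qquad\mu=\partial_1^2\hat W(R,R)-\kappa.
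\]
The static bifurcation of inflated spheres is classical, see \cite{HO}. We record the second variation in the form we need.

\begin{lemma}\label{sphere}
The map $X_*(x)=Rx$ is an equilibrium. It is elliptic if and only if
\begin{equation}\label{ell}
\tau(R)>0,\qquad\mu>0,\qquad\kappa+\mu>0.
\end{equation}
For $w=v+\varphi x$ with $v$ tangential,
\begin{equation}\label{second}
B(w,w)=\int_{\mathbb S^2}\tau(R)\big(|\nabla\varphi|^2-2\varphi^2\big)+\kappa\,(\dv v+2\varphi)^2+2\mu\,|(\nabla^sv)^\circ|^2,
\end{equation}
where ${}^\circ$ denotes the trace-free part. If \eqref{ell} holds, then:
\begin{itemize}
\item[\rm a)] For $\kappa>0$, $X_*$ is normally stable, and $\cE$ consists of maps $a+rQx$ with $Q\in SO(3)$.
\item[\rm b)] If $\tau$ is constant near $R$, then $X_*$ is normally stable, and $\cE$ consists of maps $a+r\phi(x)$ with $\phi$ a M\"obius transformation of $\mathbb S^2$.
\item[\rm c)] For $\kappa<0$, $B$ takes negative values on $Z\cap H^1$.
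\end{itemize}
\end{lemma}

\begin{proof}
Write $\tau=\tau(R)$ and $\tilde W=\hat W-\tau\lambda_1\lambda_2$, so that $E=\tau\Area+\int\tilde W$. The gradient of $\tilde W$ vanishes at $(R,R)$, and its Hessian there is the form
\[
(e_1,e_2)\mapsto\kappa(e_1+e_2)^2+\mu(e_1-e_2)^2 .
\]
Hence $E'(X_*)=\tau\Area'(X_*)=pN_*$ with $p=2\tau/R$.

The functional $\tau\Area-p\Vol$ is critical at $X_*$ and invariant under reparametrization. Its second variation is the first term of \eqref{second}. The singular values of $\nabla(X_*+tw)$ are $R+te_i+O(t^2)$, where $e_1,e_2$ are the eigenvalues of $\nabla^sv+\varphi I$. This gives the other two terms. In the frame $(\xi/|\xi|,\xi^\perp/|\xi|,x)$ the principal symbol of $H$ is thus $|\xi|^2\operatorname{diag}(\kappa+\mu,\mu,\tau)$, which proves the assertion on ellipticity.

We have $w\in Z$ if and only if $\int\varphi=0$. In that case the first term of \eqref{second} is nonnegative and vanishes exactly for $\varphi=a\cdot x$. The third term vanishes exactly for the conformal fields $v=\nabla(b\cdot x)+\omega\times x$, for which $\dv v=-2b\cdot x$.

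If $\kappa>0$, then null directions satisfy $a=b$, so $\dim\cN_0=6$. The family in a) has dimension $7$. In case b) we have $\kappa=0$ and $\dim\cN_0=9$. The family in b) has dimension $10$. Its members near $X_*$ are equilibria: they satisfy $\lambda_1=\lambda_2$, so the gradient of $\tilde W$ vanishes along them. For c), take $w=\nabla x_3$, which gives $B(w,w)=4\kappa\int x_3^2$.
\end{proof}

Part c) extends to equilibria of any shape. We average over conformal fields, as in Xin's theorem on stable harmonic maps \cite{Xi}.

\begin{lemma}\label{soft}
Assume that $s\mapsto\hat W(\sqrt s\lambda_1,\sqrt s\lambda_2)$ has negative second derivative at $s=1$ for all $\lambda_1,\lambda_2>0$. Then at every equilibrium, $B$ takes negative values on $Z\cap H^1$.
\end{lemma}

\begin{proof}
Let $\phi_t^i$ be the flow of $\nabla x_i$, $i=1,2,3$. It is conformal, with Jacobian $J_i=(\cosh t+x_i\sinh t)^{-2}$. At $t=0$ we have $\dot J_i=-2x_i$ and $\ddot J_i=6x_i^2-2$, so that
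\[
\sum_i\dot J_i^2=4,\qquad\sum_i\ddot J_i=0.
\]
Let $h_x(s)=\hat W(\sqrt s\lambda_1(x),\sqrt s\lambda_2(x))$, where $\lambda_j(x)$ are the singular values of $\nabla X_*(x)$. The embeddings $X_t^i=X_*\circ(\phi_t^i)^{-1}$ all enclose the same volume, and a change of variables gives
\[
E(X_t^i)=\int_{\mathbb S^2}J_i\,h_x(1/J_i).
\]
The fields $w_i=\partial_tX_t^i|_{t=0}$ are tangent to $X_*(M)$, so they belong to $Z$. Since $X_*$ is a critical point of $E-p\Vol$,
\[
\sum_iB(w_i,w_i)=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}E(X_t^i)=4\int_{\mathbb S^2}h_x''(1)<0.\qedhere
\]
\end{proof}

\section{Linearization at an equilibrium}\label{lin}

From now on $M$ and $W$ are general, and $X_*$ is a fixed elliptic equilibrium. For noninteger $s>0$ we denote the norm of the H\"older space $C^s$ by $\|\cdot\|_s$. The symbol $\|\cdot\|_1$ stands for the Lipschitz norm, including the supremum norm. On $C^1$ it is the usual norm.

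The following proposition is proved in Section \ref{stokes}. Its point is that no H\"older norm of $\nabla X$ enters.

\begin{proposition}\label{stokesop}
Let $0<\alpha<1$. On a ball around $X_*$ in $C^1(M,\R^3)$ there are real analytic maps
\[
X\mapsto\cM(X)\in\mathcal L\big(C^\alpha(M,\R^3)\big),\qquad
X\mapsto\cQ(X)\in\mathcal L\big(C^\alpha(M,\R^3\otimes TM),C^\alpha(M,\R^3)\big),
\]
all of whose derivatives are bounded, with the following properties.
\begin{itemize}
\item[\rm(i)] For smooth $X$, $\cM(X)$ is the mobility, and $\cQ(X)\Sigma=\cM(X)\dv\Sigma$ for smooth $\Sigma$.
\item[\rm(ii)] The operators belonging to different $\alpha$ agree where both are defined.
\item[\rm(iii)] $\cM(X_*)$ is a classical pseudodifferential operator of order $-1$ with symmetric positive definite principal symbol.
\end{itemize}
\end{proposition}

We use this with $\alpha=1/2$ and $\alpha=1/4$. Equation \eqref{gf} becomes
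\begin{equation}\label{evol}
\partial_tX=\cF(X):=\cQ(X)P(\cdot,\nabla X),
\end{equation}
and $\cF$ is smooth near $X_*$ as a map from $C^{1+\alpha}$ to $C^\alpha$. For smooth $X$, \eqref{mob} gives $\cF(X)=-\cM(X)\big(E'(X)-pN(X)\big)$, and the bracket vanishes at $X_*$. Therefore
\begin{equation}\label{A}
A:=-\cF'(X_*)=\cM(X_*)H.
\end{equation}
This holds first on smooth fields, and then on $C^{3/2}$ by approximation in $C^{5/4}$.

\begin{definition}
Let $X_0$ be Lipschitz. A \emph{solution} on $[0,T)$ is a map $X\in C([0,T)\times M)\cap C^\infty((0,T)\times M)$ with $X(0)=X_0$ which consists of embeddings and satisfies \eqref{pes} classically for $t>0$. It is \emph{global} if $T=\infty$.

The equilibrium $X_*$ is \emph{stable} if for every $\eps>0$ there is $\eta>0$ with the following property: every $X_0$ with $\|X_0-X_*\|_1<\eta$ and $\Vol(X_0)=\Vol(X_*)$ has a global solution with $\|X(t)-X_*\|_1<\eps$ for all $t$. Otherwise $X_*$ is \emph{unstable}.
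\end{definition}

Uniqueness will always refer to the solutions with $\limsup_{t\to0}\|X(t)-X_*\|_1<\eps_0$, where $\eps_0$ is the constant of Lemma \ref{flow}. We call $W$ \emph{analytic} if, near the graph of $\nabla X_*$, it extends to a smooth function that is holomorphic in $F$.

\begin{theorem}\label{main}
Let $\nu_\pm>0$ be arbitrary, and let $X_*$ be an elliptic equilibrium.
\begin{itemize}
\item[\rm(i)] Let $X_*$ be normally stable. There are $\eta,\delta>0$ such that every $X_0$ with $\|X_0-X_*\|_1<\eta$ has a unique global solution. Moreover, there is $X_\infty\in\cE$ with $\|X_\infty-X_*\|_1\le C\|X_0-X_*\|_1$ and
\begin{align*}
\|X(t)-X_\infty\|_1&\le Ce^{-\delta t}\|X_0-X_*\|_1&&(t\ge0),\\
\|X(t)-X_\infty\|_{C^j}&\le C_je^{-\delta t}\|X_0-X_*\|_1&&(t\ge1,\ j\in\mathbb N).
\end{align*}
\item[\rm(ii)] If $B(w,w)<0$ for some $w\in Z\cap H^1$, then $X_*$ is unstable.
\item[\rm(iii)] Let $W$ be analytic. Then $X_*$ is stable if and only if it minimizes $E$ among the $C^1$-close embeddings of the same volume. In that case, every solution of this volume that starts sufficiently Lipschitz-close to $X_*$ converges in $C^\infty$ to an equilibrium.
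\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $M=\mathbb S^2$, let the law be isotropic, and let $\nu_\pm>0$ be arbitrary.
\begin{itemize}
\item[\rm a)] Assume \eqref{ell}. If $\tau'(R)>0$, then small Lipschitz perturbations of $Rx$ converge exponentially to a map $a+rQx$ with $Q\in SO(3)$. If $\tau$ is constant near $R$, they converge exponentially to a conformally parametrized sphere. If $\tau'(R)<0$, then $Rx$ is unstable.
\item[\rm b)] For \eqref{law}, condition \eqref{ell} always holds, and $\tau'(R)$ has the sign of $\lambda\cT'(\lambda)-\cT(\lambda)$ at $\lambda=\sqrt2R$. If $\lambda\cT'<\cT$ on $(0,\infty)$, for instance if $\cT(\lambda)=\lambda^m$ with $0\le m<1$, then every equilibrium is unstable.
\item[\rm c)] For the neo-Hookean law and for the Skalak law with parameter $c\ge0$, the first case of {\rm a)} applies at every radius $R>1$.
\end{itemize}
\end{corollary}

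\section{Spectral analysis and proof of the main results}\label{spec}

We complexify spaces and operators where necessary. Analytic semigroups are understood as in \cite{Lu}, without density of the domain.

\begin{lemma}\label{gen}
For noninteger $s>0$, the operator $-A$ with domain $C^{s+1}$ generates an analytic semigroup on $C^s$. For noninteger $s'\ge s$,
\begin{equation}\label{smooth}
\|e^{-tA}w\|_{s'}\le Ct^{s-s'}\|w\|_s\qquad(0<t\le3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A}, $A$ is a pseudodifferential operator of order one. Its principal symbol $a(x,\xi)$ is a product of two symmetric positive definite matrices, so it has positive eigenvalues. Replace $a$ by $\chi a+(1-\chi)I$, where $\chi$ cuts off a neighbourhood of $\xi=0$. For $\operatorname{Re}\zeta\ge1$ we then have, in local coordinates,
\[
|\partial_x^\beta\partial_\xi^\gamma(\zeta+a)^{-1}|\le C_{\beta\gamma}(|\zeta|+\langle\xi\rangle)^{-1}\langle\xi\rangle^{-|\gamma|}.
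\]
Quantize $(\zeta+a)^{-1}$ with a partition of unity to get operators $R_\zeta$. These are bounded in $OPS^{-1}_{1,0}$, and the $\zeta R_\zeta$ are bounded in $OPS^0_{1,0}$. By the composition formula, $(\zeta+A)R_\zeta-I$ and $R_\zeta(\zeta+A)-I$ are $O(|\zeta|^{-1})$ in $OPS^0_{1,0}$.

Operators in $OPS^m_{1,0}$ map $C^{s+m}$ to $C^s$ for positive noninteger exponents, with norms controlled by finitely many symbol seminorms \cite[Ch.~13, \S8]{Ta}. For large $\operatorname{Re}\zeta$, a Neumann series therefore inverts $\zeta+A$ and gives
\[
|\zeta|\,\|(\zeta+A)^{-1}w\|_s+\|(\zeta+A)^{-1}w\|_{s+1}\le C\|w\|_s.
\]
This implies generation. Estimate \eqref{smooth} follows for $s'-s\in\mathbb N$ from analyticity, and in general by interpolation.
\end{proof}

\begin{lemma}\label{spectrum}
\begin{itemize}
\item[\rm(i)] The spectrum of $A$ consists of isolated real eigenvalues of finite multiplicity, and all generalized eigenfunctions are smooth.
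\item[\rm(ii)] If $X_*$ is normally stable, then $\ker A=T_{X_*}\cE$, the eigenvalue $0$ is semisimple, and all other eigenvalues are positive.
\item[\rm(iii)] If $B$ takes negative values on $Z\cap H^1$, then $A$ has a negative eigenvalue with an eigenfunction in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $A$ is elliptic and has compact resolvent. By \eqref{mob}, its range lies in $Z$, and
\begin{equation}\label{sym}
d(Aw,\varphi)=B(w,\varphi)\qquad(w\text{ smooth},\ \varphi\in Z\cap H^1).
\end{equation}
If $Aw=\zeta w$ with $\zeta\ne0$, then $w\in Z$ and $\zeta\,d(w,\bar w)=B(w,\bar w)$. This proves (i), and also the positivity in (ii).

For the rest of (ii), note that \eqref{sym} gives $\ker A\cap Z=\cN_0$. Hence $\dim\ker A\le\dim\cN_0+1$. Differentiating $\cF=0$ along $\cE$ shows that $T_{X_*}\cE\subset\ker A$. So the two spaces agree, and they contain some $w_0\notin Z$. Now let $Aw=v$ with $v\in\ker A$. Subtracting a multiple of $w_0$, we may assume $w\in Z$. Since $v\in Z\cap\ker A=\cN_0$, we get $d(v,\bar v)=B(w,\bar v)=0$. Thus $v=0$.

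For (iii), use G\aa rding's inequality, \eqref{dequiv} and the compactness of $H^1\subset H^{1/2}$. They show that $B(w,w)/d(w,w)$ attains a negative minimum $\zeta$ on $Z\cap H^1$. A minimizer satisfies $B(w,\varphi)=\zeta\,d(w,\varphi)$ for all $\varphi\in Z\cap H^1$. In particular $Hw\in H^{-1/2}$. Since \eqref{mob} extends by continuity to $f\in H^{-1/2}$, we obtain $Aw=\zeta w$, and $w$ is smooth by ellipticity.
\end{proof}

We now construct the flow for Lipschitz data. For $0<T\le3$, let $\FF_T$ and $\EE_T$ be the Banach spaces of those $f\in C((0,T]\times M)$ and $Y\in C^1((0,T]\times M)$, respectively, for which
\[
\|f\|_{\FF_T}=\sup_t\sqrt t\,\|f(t)\|_{1/2},\qquad
\|Y\|_{\EE_T}=\sup_t\big(\|Y(t)\|_1+\sqrt t\,\|Y(t)\|_{3/2}\big)+\|\partial_tY\|_{\FF_T}
\]
are finite. By interpolation, such $f$ and $Y$ are continuous on $(0,T]$ with values in $C^{1/4}$ and $C^{5/4}$, respectively. The limit $Y(0)$ exists in $C^{1/2}$ and is Lipschitz.

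The next lemma is a weighted form of the maximal regularity theorem of Da Prato and Grisvard \cite{DG,An}, supplemented by a Lipschitz bound.

\begin{lemma}\label{maxreg}
The map $Y\mapsto(\partial_tY+AY,\,Y(0))$ is an isomorphism from $\EE_T$ onto $\FF_T\times\Lip$. The norm of its inverse is bounded independently of $T\in(0,3]$.
\end{lemma}

\begin{proof}
Let $m=\|f\|_{\FF_T}+\|Y_0\|_1$. Any preimage of $(f,Y_0)$ is a classical solution in $C^{1/4}$. By \cite[Sect.~4.1]{Lu} it must be
\[
Y(t)=e^{-tA}Y_0+\int_0^te^{-\sigma A}f(t-\sigma)\,d\sigma .
\]
We show that this function belongs to $\EE_T$. Mollification in charts gives functions $Y_0^t$ with
\begin{equation}\label{moll}
\|Y_0^t\|_1\le Cm,\qquad\|Y_0^t\|_{3/2}\le Cm\,t^{-1/2},\qquad\|Y_0-Y_0^t\|_{1/2}\le Cm\,t^{1/2}.
\end{equation}
Together with \eqref{smooth} this yields $\|e^{-tA}Y_0\|_{3/2}\le Cmt^{-1/2}$. By \eqref{smooth}, the part of the integral with $\sigma>t/2$ obeys the same bound.

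For any $\rho>0$, split the remaining part at $\sigma=\min(\rho,t/2)$ into $I_1+I_2$. Then
\begin{align*}
\|I_1\|_{5/4}&\le Cmt^{-1/2}\int_0^\rho\sigma^{-3/4}\,d\sigma\le Cmt^{-1/2}\rho^{1/4},\\
\|I_2\|_{7/4}&\le Cmt^{-1/2}\int_\rho^\infty\sigma^{-5/4}\,d\sigma\le Cmt^{-1/2}\rho^{-1/4}.
\end{align*}
Since $(C^{5/4},C^{7/4})_{1/2,\infty}=C^{3/2}$, we conclude that $\|Y(t)\|_{3/2}\le Cmt^{-1/2}$. In particular, $Y$ is continuous into $C^{5/4}$ for $t>0$. It is therefore a classical solution in $C^{1/4}$, and $\|\partial_tY\|_{\FF_T}\le Cm$.

Integration in time gives $\|Y(t)-Y_0\|_{1/2}\le Cmt^{1/2}$. Using \eqref{moll} once more,
\[
\|Y(t)-Y_0^t\|_1\le C\,\|Y(t)-Y_0^t\|_{1/2}^{1/2}\,\|Y(t)-Y_0^t\|_{3/2}^{1/2}\le Cm .
\]
Hence $\|Y(t)\|_1\le Cm$.
\end{proof}

\begin{lemma}\label{flow}
There is $\eps_0>0$ such that every $X_0$ with $\|X_0-X_*\|_1<\eps_0$ has a solution $X$ on $[0,2]$ with the following properties.
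\begin{itemize}
\item[\rm a)] The map $X_0\mapsto X-X_*\in\EE_2$ is smooth, its derivative at $X_*$ is $Y_0\mapsto e^{-tA}Y_0$, and $\|X-X_*\|_{\EE_2}\le C\|X_0-X_*\|_1$.
\item[\rm b)] Any two of these solutions satisfy
\begin{equation}\label{Cj}
\|X(t)-\tilde X(t)\|_{C^j}\le C_j\|X_0-\tilde X_0\|_1\qquad(1\le t\le2,\ j\in\mathbb N).
\end{equation}
\item[\rm c)] Every solution $\hat X$ with initial value $X_0$ and $\limsup_{t\to0}\|\hat X(t)-X_*\|_1<\eps_0$ coincides with $X$ where both are defined.
\item[\rm d)] $\Vol(X(t))=\Vol(X_0)$. If $X_0$ is smooth, then $X(t)\to X_0$ in $C^1$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Existence and} a). Put $|f|_t=\|f\|_\infty+\sqrt t\,[f]_{1/2}$, where $[\cdot]_{1/2}$ is the H\"older seminorm. Uniformly in $t$, we have $|fg|_t\le|f|_t|g|_t$. We also have $|h(\cdot,f)|_t\le C_h(1+|f|_t)$ for smooth $h$, as long as $f$ takes values in a fixed compact subset of its domain. Moreover $\sup_t|\nabla Y(t)|_t\le C\|Y\|_{\EE_T}$.

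By Taylor's formula, $Y\mapsto P(\cdot,\nabla X_*+\nabla Y)$ is thus smooth from a small ball of $\EE_T$ into the space with norm $\sup_t|\cdot|_t$. This norm dominates that of $\FF_T$. The operator $\cQ(X_*+Y(t))$ is controlled by $\|Y(t)\|_1$ alone. Consequently $Y\mapsto\cF(X_*+Y)$ is smooth from a small ball of $\EE_T$ into $\FF_T$; continuity of its values in $t$ follows from Proposition \ref{stokesop} with $\alpha=1/4$. The radius of the ball and the bounds on all derivatives are independent of $T$. In particular,
\begin{equation}\label{contr}
\|\cF(X_*+Y)-\cF(X_*+\tilde Y)+A(Y-\tilde Y)\|_{\FF_T}\le C\big(\|Y\|_{\EE_T}+\|\tilde Y\|_{\EE_T}\big)\|Y-\tilde Y\|_{\EE_T}.
\end{equation}
Lemma \ref{maxreg} and the inverse function theorem give a solution of \eqref{evol} on $[0,3]$ with the properties in a). By \eqref{contr} there is also $\eps_1>0$, independent of $T$, such that \eqref{evol} has at most one solution with given initial value and $\|X-X_*\|_{\EE_T}\le\eps_1$. We take $\eps_0$ much smaller than $\eps_1$.

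\emph{Smoothness and} b). We use the parameter trick of \cite{An,EPS}. Choose smooth vector fields $U_1,\dots,U_l$ that span every tangent space of $M$. For $a\in\R^l$, let $\phi_t^a$ be the flow of $U_a=\sum a_iU_i$. For $(b,a)$ near $(1,0)$ put
\[
X^{b,a}(t)=X(bt)\circ\phi_t^a\qquad(0\le t\le2).
\]
Then $X^{b,a}-X_*$ is small in $\EE_2$, and $X^{b,a}$ solves
\begin{equation}\label{param}
\partial_tX=b\,\cQ(X)P^{a,t}(\cdot,\nabla X)+U_aX,\qquad X(0)=X_0 .
\end{equation}
Here $P^{a,t}$ is the stress of the law obtained by pulling back the energy with $\phi_t^a$. It is smooth in all its arguments. The transformation rule behind \eqref{param} is the invariance of \eqref{pes} under relabelling of particles. It holds for smooth embeddings, and extends to $C^{3/2}$ by approximation in $C^{5/4}$.

The estimates above apply to \eqref{param} as well. By the implicit function theorem, $X^{b,a}\in\EE_2$ depends smoothly on $(X_0,b,a)$, and all derivatives are bounded on a fixed neighbourhood of $(X_*,1,0)$. For $t>0$, the map $(b,a)\mapsto(bt,\phi_t^a(x))$ is a submersion at $(1,0)$, uniformly for $t\in[1,2]$ and $x\in M$. Hence $X$ is smooth for $t>0$, and \eqref{Cj} holds. Each $X(t)$ is an embedding because it is $C^1$-close to $X_*$. By Proposition \ref{stokesop}(i), $X$ solves \eqref{pes}.

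c) Fix a small $t_0>0$, and let $\tilde X$ be the solution just constructed that starts from $\hat X(t_0)$ at time $t_0$. Suppose $\hat X(t')=\tilde X(t')$ for some $t'\ge t_0$. Since $\hat X$ is smooth near $t'$, both $\hat X(t'+\cdot)-X_*$ and $\tilde X(t'+\cdot)-X_*$ have norm at most $C\eps_0\le\eps_1$ in $\EE_T$ for small $T$. So they agree slightly beyond $t'$. By continuation, $\hat X=\tilde X$. Letting $t_0\to0$ gives $\|\hat X-X_*\|_{\EE_T}\le C\eps_0$ on every common interval $[0,T]$, and therefore $\hat X=X$.

d) The volume is constant for $t>0$ by \eqref{lyap}. It is continuous at $t=0$, since $N(X(t))\to N(X_0)$ weakly. If $X_0$ is smooth, then the constant function $X_0-X_*$ has norm at most $2\eps_0$ in $\EE_T$ for small $T$. Lemma \ref{maxreg} and \eqref{contr} now give $\|X-X_0\|_{\EE_T}\le C\sqrt T\,\|\cF(X_0)\|_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
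Let $\Theta(X_0-X_*)=X(1)-X_*$ be the time-one map. By Lemma \ref{flow} it is smooth near $0$ from $\Lip$ to $C^{3/2}$, with $\Theta(0)=0$ and $\Theta'(0)=e^{-A}$. We regard it as a map of $C^{3/2}$.

(i) By Lemmas \ref{gen} and \ref{spectrum}, $C^{3/2}=\ker A\oplus\mathcal X_s$ with an invariant closed complement $\mathcal X_s$. On $\ker A$ the operator $e^{-A}$ is the identity. On $\mathcal X_s$ it has spectral radius less than one, by the spectral mapping theorem for analytic semigroups \cite[Sect.~2.3]{Lu}. The manifold $\cE-X_*$ consists of fixed points of $\Theta$ and has tangent space $\ker A$ at $0$.

Apply Lemma \ref{discrete} to the orbit of $X(1)-X_*$. The orbit stays small, so Lemma \ref{flow} can be iterated and gives a unique global solution. We also obtain $X_\infty\in\cE$ and $\vartheta<1$ with
\[
\|X_\infty-X_*\|_{3/2}\le C\|X_0-X_*\|_1,\qquad\|X(n)-X_\infty\|_{3/2}\le C\vartheta^n\|X_0-X_*\|_1\quad(n\ge1).
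\]
Now use \eqref{Cj} to compare $X(n+\cdot)$, $n\ge0$, with the constant solution $X_\infty$. This gives the estimates for $t\ge1$. For $t\le1$ use Lemma \ref{flow}\,a).

(ii) The map $\Theta$ preserves the smooth hypersurface $\{Y:\Vol(X_*+Y)=\Vol(X_*)\}$ of $C^{3/2}$, whose tangent space at $0$ is $Z\cap C^{3/2}$. By Lemma \ref{spectrum}(iii), $e^{-A}$ has an eigenvalue greater than one on this space. Lemma \ref{henry}, applied in a chart, shows that $0$ is an unstable fixed point of the restricted map. If $X_*$ were stable, then the bound $\|X(n+1)-X_*\|_{3/2}\le C\|X(n)-X_*\|_1$ would make this fixed point stable. Hence $X_*$ is unstable.

(iii) We use Simon's method \cite{Si}; for the converse implication in finite dimensions see \cite{AK}. Put $E_*=E(X_*)$, and consider
\[
\Lambda(X,s)=E(X)-s\big(\Vol(X)-\Vol(X_*)\big)
\]
near its critical point $(X_*,p)\in C^{5/2}\times\R$. Its $L^2$ gradient is analytic with values in $C^{1/2}\times\R$. Since $H$ is strongly elliptic, the derivative of this gradient is Fredholm of index zero. Lemma \ref{LS} gives $\theta\in[1/2,1)$ such that
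\begin{equation}\label{LS1}
|E(X)-E_*|^\theta\le C\|E'(X)-sN(X)\|_{1/2}
\end{equation}
for $(X,s)$ near $(X_*,p)$ with $\Vol(X)=\Vol(X_*)$.

Let $X$ be a solution of this volume with $\|X(t)-X_*\|_1\le\eps$ on $[0,t_1]$, where $\eps$ is small and $t_1\ge1$. By \eqref{Cj},
\begin{equation}\label{high}
\|X(t)-X_*\|_{C^j}\le C_j\eps\qquad(1\le t\le t_1).
\end{equation}
For such $t$ put $D=d_X(\partial_tX,\partial_tX)$. Choose $s$ so that $f=E'(X)-sN(X)$ is orthogonal to $N(X)$ in $L^2$; then $s$ is close to $p$. Any $\varphi\in H^{1/2}$ differs from some $\varphi_0\in Z_X$ by a multiple of $N(X)$, with $\|\varphi_0\|_{H^{1/2}}\le C\|\varphi\|_{H^{1/2}}$. By \eqref{mob} and \eqref{dequiv},
\[
\Big|\int_Mf\cdot\varphi\Big|=|d_X(\partial_tX,\varphi_0)|\le CD^{1/2}\|\varphi\|_{H^{1/2}} .
\]
So $\|f\|_{H^{-1/2}}\le CD^{1/2}$. Interpolation with \eqref{high} gives $\|f\|_{1/2}\le C_\beta D^{\beta/2}$ for every $\beta\in(0,1)$. Take $\beta>\theta$ and put $\theta'=\theta/\beta<1$. Then \eqref{LS1} becomes
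\begin{equation}\label{LS2}
|E(X(t))-E_*|^{\theta'}\le CD(t)^{1/2}\qquad(1\le t\le t_1),
\end{equation}
with $C$ independent of $t_1$.

Assume first that $X_*$ is a local minimizer and that $\|X_0-X_*\|_1<\eta$. Then $E(X(t))\ge E_*$ on $(0,t_1]$. Once equality occurs, the solution is stationary by \eqref{lyap}. Until then, \eqref{lyap}, \eqref{LS2} and \eqref{dequiv} give
\[
-\frac d{dt}(E-E_*)^{1-\theta'}\ge cD^{1/2}\ge c\|\partial_tX\|_{L^2}.
\]
Hence $\int_1^{t_1}\|\partial_tX\|_{L^2}\,dt\le C\eta^{1-\theta'}$. Interpolating between $L^2$ and $H^5$, we get $\|X(t)-X_*\|_1\le C\eta^{(1-\theta')/2}$ on $[1,t_1]$. On $[0,1]$ we have the bound $C\eta$. For small $\eta$ both bounds are less than $\eps/2$. By continuation, the solution is global and stays in the $\eps$-ball. It has finite length in $L^2$, so by \eqref{high} it converges in $C^\infty$. The limit is an equilibrium, because $D$ is integrable.

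Now assume that $X_*$ is not a local minimizer. Then arbitrarily $C^1$-close to $X_*$ there are $X_0$ of the same volume with $E(X_0)<E_*$. After mollifying and rescaling, we may take them smooth. By Lemma \ref{flow}\,d) and \eqref{lyap}, $E(X(t))\le E(X_0)<E_*$. Suppose that such a solution stays in the $\eps$-ball for all time. Then \eqref{LS2} bounds $D$ from below by a positive constant on $[1,\infty)$, so $E(X(t))\to-\infty$. This is impossible, since $E$ is bounded on that ball. Thus $X_*$ is unstable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part a) follows from Lemma \ref{sphere} and Theorem \ref{main}.

For \eqref{law} one computes, with $\lambda=\sqrt2R$,
\[
\tau(R)=\mu=\frac{\cT(\lambda)}\lambda,\qquad\kappa=\frac12\Big(\cT'(\lambda)-\frac{\cT(\lambda)}\lambda\Big).
\]
The second derivative in Lemma \ref{soft} equals $\frac\lambda4\big(\lambda\cT'(\lambda)-\cT(\lambda)\big)$ with $\lambda=|F|$. Since every equilibrium is elliptic, b) follows from that lemma and Theorem \ref{main}(ii).

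The neo-Hookean law is $\hat W=\frac12(\lambda_1^2+\lambda_2^2+\lambda_1^{-2}\lambda_2^{-2})$. It has
\[
\tau(R)=1-R^{-6},\qquad\kappa=3R^{-6},\qquad\mu=1.
\]
The Skalak law is $\hat W=\frac14(I_1^2+2I_1-2I_2+cI_2^2)$ with $I_1=\lambda_1^2+\lambda_2^2-2$ and $I_2=\lambda_1^2\lambda_2^2-1$. It has
\[
\tau(R)=R^2-1+cR^2(R^4-1),\qquad\kappa=R^2+c(3R^6-R^2),\qquad\mu=2R^2-1.
\]
All these quantities are positive for $R>1$, which proves c).
\end{proof}

\section{Conclusion}\label{concl}

The fluids enter the linearized problem only through the scalar product $d$. They determine the rates of growth and decay, while the elastic energy alone determines the signs. This is why none of the criteria above contains the viscosities.

The contrast with the planar problem comes from the M\"obius group. It redistributes material over the sphere without changing the shape and without shear, so only the area modulus resists it. The Hookean law has area modulus zero, which accounts for its ten-dimensional manifold of equilibria. A softening law makes these directions unstable.

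Our results are local, and they require ellipticity. In particular, they do not cover unstressed or compressed spheres, for which $\tau(R)\le0$. If $\tau'(R)=0$ and $\tau$ is not locally constant, we obtain only the variational criterion of Theorem \ref{main}(iii), and only for analytic laws. We also do not determine what happens to a solution after it has left an unstable equilibrium. For softening laws it would be interesting to know whether the parametrization degenerates in finite time.

\section{Appendix}\label{app}

\subsection{The two-phase Stokes operator}\label{stokes}

We prove Proposition \ref{stokesop}. In this section $|x-y|$ denotes the geodesic distance on $M$, and $r_0>0$ is a fixed number smaller than the injectivity radius.

\subsubsection{The boundary integral equation}

For $x,y\in M$ write $z=X(y)-X(x)$, and put
\[
G(z)=\frac1{8\pi}\Big(\frac I{|z|}+\frac{z\otimes z}{|z|^3}\Big),\qquad k_X(x,y)=\frac3{4\pi}\,\frac{z\cdot N(X)(y)}{|z|^5}\;z\otimes z .
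\]
Define the layer potentials
\[
V(X)f(x)=\int_MG(z)f(y)\,dy,\qquad K(X)w(x)=\int_Mk_X(x,y)\big(w(y)-w(x)\big)\,dy .
\]
For smooth $X$ and $f$, Green's formula in the two phases shows that $w=\cM(X)f$ satisfies
\begin{equation}\label{bie}
\nu_-w+(\nu_--\nu_+)K(X)w=V(X)f,
\end{equation}
see \cite{RA} or \cite[Ch.~5]{Po}.

For $X=X_*$ we have $k_X=O(|x-y|^{-1})$ and $\int_Mk_X(x,y)\,dy=\frac12I$. Hence $K(X_*)=K_0-\frac12$, where $K_0$ is the integral operator with kernel $k_{X_*}$. Both $K_0$ and $V(X_*)$ are classical pseudodifferential operators of order $-1$, cf.\ \cite{HW}. The operator on the left of \eqref{bie} becomes
\[
L_0=\nu_+\big(\tfrac12-K_0\big)+\nu_-\big(\tfrac12+K_0\big).
\]
It is a nonzero multiple of the identity plus an operator of order $-1$, so it is Fredholm of index zero on $C^\alpha$.

Let $\psi$ lie in the kernel of the adjoint of $L_0$; then $\psi$ is smooth. Let $u$ be the single layer potential with density $\psi$, and let $t_\pm$ be its tractions for unit viscosity. By the jump relations, the equation for $\psi$ says that $\nu_+t_+=\nu_-t_-$. Testing with $u$ gives $\int\nu|\nabla^su|^2=0$, so $u=0$. The outer pressure decays, hence $t_-=0$. Then also $t_+=0$, and $\psi=0$ because $\psi$ is the jump of the traction. Thus $L_0$ is invertible.

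It follows that $\cM(X_*)=L_0^{-1}V(X_*)$ is pseudodifferential of order $-1$. Identify a covector with the corresponding tangent vector $\xi$ of $X_*(M)$, and let $n$ be the unit normal. The Fourier transform of the restriction of $G$ to a plane gives the principal symbol
\[
\frac{1}{2(\nu_++\nu_-)\,|N_*|\,|\xi|}\Big(2I-\frac{\xi\otimes\xi}{|\xi|^2}-n\otimes n\Big).
\]
It is positive definite, which proves (iii).

\subsubsection{Estimates in H\"older spaces}

We use the following version of the classical Korn--Lichtenstein estimate.

\begin{lemma}\label{kernel}
Let $k$ be continuous off the diagonal of $M\times M$ and of class $C^1$ in $x$. Assume that
\[
|k|\le\frac{c_0}{|x-y|^2},\qquad|\nabla_xk|\le\frac{c_0}{|x-y|^3},\qquad\Big|\int_{|x-y|>r}k(x,y)\,dy\Big|\le c_0\quad(0<r<r_0).
\]
Then $\mathcal Kf(x)=\int_Mk(x,y)(f(y)-f(x))\,dy$ satisfies $\|\mathcal Kf\|_\alpha\le C_\alpha c_0\|f\|_\alpha$ for $0<\alpha<1$.
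\end{lemma}

\begin{proof}
The supremum bound is immediate. Let $s=|x-x'|<r_0/2$, and let $\mathcal B$ be the ball of radius $2s$ around $x$. The contributions of $\mathcal B$ to $\mathcal Kf(x)$ and $\mathcal Kf(x')$ are bounded by $Cc_0s^\alpha\|f\|_\alpha$. The rest of the difference is
\[
\int_{M\setminus\mathcal B}\big(k(x,y)-k(x',y)\big)\big(f(y)-f(x')\big)\,dy+\Big(\int_{M\setminus\mathcal B}k(x,y)\,dy\Big)\big(f(x')-f(x)\big).
\]
The first term is at most $Cc_0\,s\,\|f\|_\alpha\int_s^\infty r^{\alpha-2}\,dr$, and the second is at most $c_0s^\alpha\|f\|_\alpha$.
\end{proof}

Now let $X=X_*+Y$ with a \emph{complex-valued} $Y\in C^1$ and $\|Y\|_1<\rho$. If $\rho$ is small, then $z$ lies in the cone $\{|\operatorname{Im}z|<\frac12|\operatorname{Re}z|\}$, and its length is comparable to $|x-y|$. In the kernels we replace $|z|$ by the principal root of $z\cdot z$, which is holomorphic on this cone. All bounds below are uniform in $Y$.

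\emph{The double layer.} The first two hypotheses of Lemma \ref{kernel} are clear for $k_X$, since $x$ enters only through $X(x)$. For the third, observe that $k_X(x,y)\,dy$ is the pull-back under $y\mapsto z$ of the matrix-valued holomorphic form
\[
\omega=\frac3{4\pi}\,\frac{z\otimes z}{|z|^5}\,\big(z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2\big).
\]
This form is closed, because the factor in front of the bracket is homogeneous of degree $-3$. Let $z_s$ correspond to $X_*+sY$, $0\le s\le1$, so that $\partial_sz_s=Y(y)-Y(x)$. By the homotopy formula,
\[
\frac d{ds}\int_{|x-y|>r}z_s^*\omega=\pm\int_{|x-y|=r}\omega(z_s)\big(\partial_sz_s,\,dz_s\big).
\]
This holds for smooth $Y$, and for $Y\in C^1$ by approximation. The right side is bounded by $C\,r^{-2}\cdot r\cdot r=C$. At $s=0$ the truncated integrals are bounded, since $k_{X_*}=O(|x-y|^{-1})$. Hence $K(X)$ is uniformly bounded on $C^\alpha$.

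\emph{The single layer.} The bounds $|G(z)|\le C|x-y|^{-1}$ and $|\nabla_xG(z)|\le C|x-y|^{-2}$ show that $V(X)$ is uniformly bounded from $L^\infty$ to $C^\alpha$.

Using a partition of unity, write a stress field as a finite sum $\Sigma=\sum_jf_j\otimes U_j$. Here the $U_j$ are fixed smooth vector fields, and the $f_j\in C^\alpha(M,\R^3)$ depend linearly and boundedly on $\Sigma$. Define
\[
V_1(X)\Sigma(x)=\sum_j\Big[\Big(\int_MG(z)\dv U_j(y)\,dy\Big)f_j(x)-\int_M\big(U_jG(z)\big)\big(f_j(y)-f_j(x)\big)\,dy\Big],
\]
where $U_j$ differentiates with respect to $y$. For smooth $X$ and $\Sigma$, integration by parts gives $V_1(X)\Sigma=V(X)\dv\Sigma$.

The first term is controlled by the bound for $V(X)$. The kernel $U_jG(z)$ satisfies the first two hypotheses of Lemma \ref{kernel}. It also satisfies the third, because the divergence theorem gives
\[
\Big|\int_{|x-y|>r}U_jG(z)\,dy\Big|\le C\int_M|G(z)|\,dy+C\int_{|x-y|=r}|G(z)|\le C .
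\]
So $V_1(X)$ is uniformly bounded from $C^\alpha$ to $C^\alpha$.

\subsubsection{Analytic dependence on the surface}

Fix a density and a point $x$. The values of $K(X)$, $V(X)$ and $V_1(X)$ at this density and point are holomorphic in $Y$, by dominated convergence. By Cauchy's formula and the uniform bounds, the three maps are holomorphic in the operator norm.

The operator $L(X)=\nu_-+(\nu_--\nu_+)K(X)$ is invertible at $X_*$. Hence it has a uniformly bounded holomorphic inverse on a smaller ball. Put
\[
\cM(X)=L(X)^{-1}V(X),\qquad\cQ(X)=L(X)^{-1}V_1(X).
\]
Property (i) follows from \eqref{bie}, and (ii) is clear from the formulas. Cauchy's estimates bound all derivatives on a ball of half the radius. This completes the proof of Proposition \ref{stokesop}.\qed

\subsection{Tools from functional analysis}

The first lemma is the discrete-time version of the principle of normal stability \cite{PSZ}.

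\begin{lemma}\label{discrete}
Let $\mathcal X=\cN\oplus\mathcal X_s$ be a Banach space with $\dim\cN<\infty$. Let $\Theta$ be a smooth map of a neighbourhood of $0$ into $\mathcal X$ with $\Theta'(0)=I\oplus L$, where $L$ has spectral radius less than one. Assume that $0$ lies on a smooth manifold of fixed points with tangent space $\cN$. Then there is $\vartheta<1$ such that for every small $Y$ this manifold contains a point $Y_\infty$ with
\[
\|Y_\infty\|\le C\|Y\|,\qquad\|\Theta^nY-Y_\infty\|\le C\vartheta^n\|Y\|\quad(n\ge0).
\]
\end{lemma}

\begin{proof}
Renorm $\mathcal X_s$ so that $\|L\|<\vartheta<1$. Parametrize the manifold by $e(z)$, $z\in\cN$, with $e(0)=0$ and $e'(0)=I$. In the chart $(z,w)\mapsto e(z)+w$, the map fixes every point $(z,0)$. It therefore has the form
\[
(z,w)\mapsto(z,Lw)+O\big((\|z\|+\|w\|)\|w\|\big).
\]
As long as the orbit is small, $\|w_{n+1}\|\le\vartheta\|w_n\|$ and $\|z_{n+1}-z_n\|\le\|w_n\|$. By induction it remains small for all $n$, and $z_n$ converges geometrically.
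\end{proof}

The other two lemmas are quoted from the literature.

\begin{lemma}[{\cite[Theorem 5.1.5]{He}}]\label{henry}
Let $\Theta$ be a continuous map of a neighbourhood of $0$ in a Banach space into this space, with $\Theta(Y)=LY+O(\|Y\|^2)$. If the bounded linear operator $L$ has spectral radius greater than one, then $0$ is an unstable fixed point of $\Theta$.
\end{lemma}

\begin{lemma}[{\cite{FM}}]\label{LS}
Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuously embedded Banach spaces such that $\langle x,x\rangle\ne0$ for all $x\in\mathcal X\setminus\{0\}$. Let $\Lambda$ be a $C^2$ function near a critical point $x_*\in\mathcal X$. Assume that $\Lambda'$ is real analytic with values in $\tilde{\mathcal X}$, and that $\Lambda''(x_*):\mathcal X\to\tilde{\mathcal X}$ is Fredholm of index zero. Then there are $C>0$ and $\theta\in[1/2,1)$ such that
\[
|\Lambda(x)-\Lambda(x_*)|^\theta\le C\|\Lambda'(x)\|_{\tilde{\mathcal X}}\qquad\text{for all $x$ near $x_*$ in $\mathcal X$.}
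\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil, K. Kurdyka, On the stable equilibrium points of gradient systems, Systems Control Lett. 55 (2006).

\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem{BB} D. Barth\`es-Biesel, Motion and deformation of elastic capsules and vesicles in flow, Annu. Rev. Fluid Mech. 48 (2016).

\bibitem{CHN} K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

\bibitem{CN} K. Chen, Q.-H. Nguyen, The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data, SIAM J. Math. Anal. 55 (2023).

\bibitem{DG} G. Da Prato, P. Grisvard, Equations d'\'evolution abstraites non lin\'eaires de type parabolique, Ann. Mat. Pura Appl. 120 (1979).

\bibitem{EPS} J. Escher, J. Pr\"uss, G. Simonett, A new approach to the regularity of solutions for parabolic equations, in: Evolution Equations, Dekker, 2003.

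\bibitem{FM} P. Feehan, M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020).

\bibitem{GH} E. Garc\'ia-Ju\'arez, S. V. Haziot, Critical well-posedness for the 2D Peskin problem with general tension, Adv. Math. 460 (2025).

\bibitem{GHKMZ} E. Garc\'ia-Ju\'arez, S. V. Haziot, P.-C. Kuo, Y. Mori, H. Zhou, On the global asymptotic stability for the 3D Peskin problem at critical regularity, arXiv:2607.11731.

\bibitem{GKMS} E. Garc\'ia-Ju\'arez, P.-C. Kuo, Y. Mori, R. M. Strain, Well-posedness of the 3D Peskin problem, Math. Models Methods Appl. Sci. 35 (2025).

\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori, R. M. Strain, The Peskin problem with viscosity contrast, Anal. PDE 16 (2023).

\bibitem{HO} D. M. Haughton, R. W. Ogden, On the incremental equations in non-linear elasticity II. Bifurcation of pressurized spherical shells, J. Mech. Phys. Solids 26 (1978).

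\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HW} G. C. Hsiao, W. L. Wendland, Boundary Integral Equations, Springer, 2008.

\bibitem{KZ} S. Kawakami, H. Zhou, P.-C. Kuo, Y. Mori, Y.-N. Young, Stability and equilibria of a compressible elastic membrane in Stokes flow, arXiv:2607.03357.

\bibitem{LT} F.-H. Lin, J. Tong, Solvability of the Stokes immersed boundary problem in two dimensions, Comm. Pure Appl. Math. 72 (2019).

\bibitem{LP} F. Lippoth, G. Prokert, Stability of equilibria of a two-phase Stokes-osmosis problem, arXiv preprint, 2015.

\bibitem{Lu} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.

\bibitem{MRS} Y. Mori, A. Rodenberg, D. Spirn, Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow, Comm. Pure Appl. Math. 72 (2019).

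\bibitem{Po} C. Pozrikidis, Boundary Integral and Singularity Methods for Linearized Viscous Flow, Cambridge University Press, 1992.

\bibitem{PSZ} J. Pr\"uss, G. Simonett, R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations 246 (2009).

\bibitem{RA} J. M. Rallison, A. Acrivos, A numerical study of the deformation and burst of a viscous drop in an extensional flow, J. Fluid Mech. 89 (1978).

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).

\bibitem{Ta} M. E. Taylor, Partial Differential Equations III, 2nd ed., Springer, 2011.

\bibitem{Xi} Y. L. Xin, Some results on stable harmonic maps, Duke Math. J. 47 (1980).

\end{thebibliography}

\end{document}
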